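\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fe}{\mathfrak{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{Global regularity of the compressible Navier--Stokes--Korteweg system beyond the energy-critical pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study large strong solutions of the quantum Navier--Stokes--Korteweg system with equal viscosity and capillarity constants. In three dimensions, the existing large-data theory ends at the energy-critical pressure $P=\varrho^3$. We prove three results beyond this threshold. First, on $\T^N$ with any $N\ge2$, arbitrarily large data generate global strong solutions under an Osgood condition on the pressure. For $N=3$ the condition allows $P=\varrho^3\log^3(e+\varrho)$. Second, on $\T^3$ with $P=\varrho^\gamma$ and $\gamma>3$, the solution is global if a scale-invariant integral of the data is at most of order $(\gamma-3)^{-3/2}$. Hence every datum is admissible for an interval of supercritical exponents. Third, for arbitrarily large spherically symmetric data in a three-dimensional ball, the solution is global whenever
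$$3\le\gamma\le7+4\sqrt2\approx12.66,$$
and its density is bounded above and away from zero uniformly in time. The first two results use weighted estimates of the effective specific energy. The third uses an invariant region which couples a Riemann invariant to $\log\varrho$.
\end{abstract}

\section{Introduction}

The theory of capillary fluids due to Korteweg \cite{Ko} and to Dunn and Serrin \cite{DS} lets the stress depend on derivatives of the density. For a viscous barotropic fluid it leads to the Navier--Stokes--Korteweg system
\begin{equation}\label{NSK}
\begin{cases}
\varrho_t+\divg(\varrho u)=0,\\
(\varrho u)_t+\divg(\varrho u\otimes u)+\nabla P(\varrho)=\divg\big(2\mu(\varrho)\mathbb Du\big)+\nabla\big(\lambda(\varrho)\divg u\big)+\divg\mathbb K .
\end{cases}
\end{equation}
Here $\varrho$ is the density, $u$ the velocity, $P$ the pressure, $\mathbb Du$ the symmetric part of $\nabla u$, and
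$$
\mathbb K=\Big(\varrho\divg(\kappa\nabla\varrho)+\frac{\kappa-\varrho\kappa'}2|\nabla\varrho|^2\Big)\mathbb I-\kappa\nabla\varrho\otimes\nabla\varrho,\qquad \kappa=\kappa(\varrho).
$$
We consider the quantum Navier--Stokes case with equal viscosity and capillarity constants, both normalized to one:
\begin{equation}\label{coef}
\mu(\varrho)=\varrho,\qquad\lambda(\varrho)=0,\qquad\kappa(\varrho)=\varrho^{-1}.
\end{equation}
Then $\divg\mathbb K=\divg(\varrho\nabla^2\log\varrho)=2\varrho\nabla(\Delta\sqrt\varrho/\sqrt\varrho)$.

Global weak solutions of the quantum Navier--Stokes system were constructed by J\"ungel \cite{J10}, Antonelli and Spirito \cite{AS}, and Lacroix-Violet and Vasseur \cite{LV}. J\"ungel \cite{J11} obtained large smooth solutions in one dimension. For multi-dimensional Korteweg fluids near equilibrium, global strong solutions go back to Hattori and Li \cite{HL} and Danchin and Desjardins \cite{DD}.

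The multi-dimensional theory of large strong solutions is recent. For $P=\varrho^\gamma$, Huang, Meng and Zhang \cite{HMZ}, building on ideas of Haspot \cite{Ha}, proved global existence for \eqref{NSK}--\eqref{coef} on $\T^2$ when $\gamma\ge1$ and on $\T^3$ when $1\le\gamma<7/3$. The three-dimensional range has since been enlarged several times. Huang, Gu and Lei \cite{HGL} treated $\gamma<8/3$ in $\mathbb R^3$, and far-field vacuum was allowed in \cite{GHL}. Huang and Meng \cite{HM} reached $\gamma<11/4$ on $\T^3$, and Li, L\"u and Zhou \cite{LLZ} reached $\gamma<3$ in bounded domains. Finally, Huang and Zhou \cite{HZ} covered $1\le\gamma\le3$ for the system coupled to a Poisson equation, with time-uniform density bounds and, on $\T^3$, exponential decay. Their endpoint argument rests on the bound $\varrho\in L^2(0,T;L^\infty)$, which does not need the electric field. We therefore regard the range $1\le\gamma\le3$ as known for \eqref{NSK}--\eqref{coef} on $\T^3$. Other viscosity and capillarity laws are studied in \cite{GHMZ,HM}, and spherically symmetric flows in an exterior domain in \cite{CJ}.

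The exponent $3$ is a natural barrier. For $P=\varrho^\gamma$ with $\gamma>1$, the equations in $\mathbb R^N$ are invariant under
\begin{equation}\label{scale}
(\varrho,u)(x,t)\mapsto\big(L^{\frac2{\gamma-1}}\varrho,\,Lu\big)(Lx,L^2t),
\end{equation}
and this map multiplies the energy by $L^{\frac{2\gamma}{\gamma-1}-N}$. For $N\ge3$ the problem is thus energy-critical at $\gamma=N/(N-2)$ and supercritical above it. The purpose of this paper is to obtain large global solutions for supercritical pressures.

We prescribe
\begin{equation}\label{data}
(\varrho,u)|_{t=0}=(\varrho_0,u_0)
\end{equation}
on $\T^N=\mathbb R^N/\mathbb Z^N$, or on the unit ball $B\subset\mathbb R^3$. Following \cite{J10}, we use the effective velocity and momentum
$$
v=u+\nabla\log\varrho,\qquad m=\varrho v=\varrho u+\nabla\varrho,
$$
whose initial values are denoted by $v_0$ and $m_0$. For positive densities, \eqref{NSK}--\eqref{coef} is equivalent to the semilinear heat system (see \cite{HMZ,HZ})
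\begin{equation}\label{heat}
\begin{cases}
\varrho_t-\Delta\varrho=-\divg m,\\
m_t-\Delta m=-\divg(m\otimes m/\varrho)-\nabla P(\varrho).
\end{cases}
\end{equation}
We abbreviate it as $U_t-\Delta U=-\divg\mathcal F(U)$, where $U=(\varrho,m)$. With the operator
$$\cL=\partial_t+(v-2\nabla\log\varrho)\cdot\nabla-\Delta,$$
the system also reads
\begin{equation}\label{Lform}
\cL\log\varrho=-\divg v-|\nabla\log\varrho|^2,\qquad \cL v=-P'(\varrho)\nabla\log\varrho .
\end{equation}

Integrals and function spaces written without a domain refer to $\T^N$. The measure of a set $S$ is $|S|$, and its indicator function is $\mathbf 1_S$. The conserved mass on the torus is $\bar\varrho=\int\varrho_0\,dx$.

Throughout, $P\in C^\infty((0,\infty))$, and there are constants $\varrho_*\ge1$ and $\Gamma\ge2$ such that
\begin{equation}\label{P1}
|P(\varrho)|\le\Gamma\varrho\quad(\varrho\le\varrho_*),\qquad
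0<P(\varrho)\le\varrho P'(\varrho)\le\Gamma P(\varrho)\quad(\varrho\ge\varrho_*).
\end{equation}
Every power $\varrho^\gamma$ with $\gamma\ge1$ satisfies \eqref{P1}. Our first result requires neither smallness nor symmetry.

\begin{thm}\label{T1}
Let $N\ge2$, let $s>N/2$ be an integer, and let $P$ satisfy \eqref{P1}. If $N\ge3$, assume also that there is a nondecreasing function $\omega:[1,\infty)\to[1,\infty)$ with
\begin{equation}\label{P2}
P(\varrho)\le\big(\varrho\,\omega(\varrho)\big)^{\frac N{N-2}}\quad(\varrho\ge\varrho_*),\qquad\int_1^\infty\frac{dy}{y\,\omega(y)}=\infty .
\end{equation}
Let
\begin{equation}\label{H}
\varrho_0\in H^{s+1},\qquad\min\varrho_0>0,\qquad u_0\in H^s .
\end{equation}
Then \eqref{NSK}, \eqref{coef}, \eqref{data} has a unique global strong solution on $\T^N$ such that, for every $T<\infty$,
\begin{equation}\label{class}
\begin{cases}
C(T)^{-1}\le\varrho\le C(T)\quad\text{on }\T^N\times[0,T],\\
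\varrho\in C([0,T];H^{s+1})\cap L^2(0,T;H^{s+2}),\quad\varrho_t\in C([0,T];H^{s-1})\cap L^2(0,T;H^s),\\
u\in C([0,T];H^s)\cap L^2(0,T;H^{s+1}),\quad u_t\in C([0,T];H^{s-2})\cap L^2(0,T;H^{s-1}).
\end{cases}
\end{equation}
\end{thm}

The other two results concern supercritical powers in three dimensions.

\begin{thm}\label{T2}
For every $\Gamma>3$ there is $\eta_*=\eta_*(\Gamma)>0$ with the following property. Let $N=3$ and $P=\varrho^\gamma$ with $3<\gamma\le\Gamma$. If the data satisfy \eqref{H} for an integer $s\ge2$, and
\begin{equation}\label{J}
J_0:=\int\Big(\varrho_0|v_0|^{\frac{3\gamma-5}{\gamma-1}}+\varrho_0^{\frac{3(\gamma-1)}2}\Big)dx\le\frac{\eta_*}{(\gamma-3)^{3/2}},
\end{equation}
then the conclusion of Theorem \ref{T1} holds.
\end{thm}

In the ball we impose
\begin{equation}\label{bc}
\partial_r\varrho=0,\qquad u=0\qquad\text{on }\partial B,
\end{equation}
where $r=|x|$. A pair $(\varrho,u)$ is spherically symmetric if $\varrho$ is radial and $u$ is a radial function times $x/r$.

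\begin{thm}\label{T3}
Let $P=\varrho^\gamma$ with
$$3\le\gamma\le7+4\sqrt2 .$$
Let $(\varrho_0,u_0)\in H^3(B)\times H^2(B)$ be spherically symmetric, satisfy \eqref{bc}, and have $\min\varrho_0>0$. Then \eqref{NSK}, \eqref{coef}, \eqref{data}, \eqref{bc} has a unique global spherically symmetric solution with $\varrho>0$,
$$
(\varrho,u)\in C^\infty(\overline B\times(0,\infty)),\qquad(\varrho,m)\in C([0,\infty);W^{1,6}(B)).
$$
Moreover, there is a constant $C$, depending only on $\gamma$ and the data, such that
\begin{equation}\label{unif}
C^{-1}\le\varrho\le C,\qquad|u+\nabla\log\varrho|\le C\qquad\text{on }\overline B\times[0,\infty).
\end{equation}
\end{thm}

\begin{rmk}
With $s=2$ and $\omega\equiv1$, Theorem \ref{T1} contains \cite[Theorem 1.1]{HMZ} and global existence on $\T^3$ for $1\le\gamma\le3$. It also covers supercritical laws such as $P=\varrho^3\log^3(e+\varrho)$, and the powers $1\le\gamma\le N/(N-2)$ in all dimensions $N\ge4$. The pressure need not be monotone below $\varrho_*$, so laws with a spinodal region are included.
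\end{rmk}

\begin{rmk}
The right-hand side of \eqref{J} tends to infinity as $\gamma\downarrow3$. If $\varrho_0\le L$ and $|v_0|\le L$ with $L\ge1$, then $J_0\le2L^{9/2}$ for $3<\gamma\le4$. Hence there is an absolute constant $\delta_*>0$ such that all data satisfying \eqref{H} and these two bounds give global solutions on $\T^3$ for
$$1\le\gamma\le3+\delta_*L^{-3}.$$
Theorems \ref{T1} and \ref{T2} are analogous in form to results for the hyperdissipative Navier--Stokes equations. See \cite{Tao,BMR} for logarithmic supercriticality and \cite{CH} for data-dependent exponents.
\end{rmk}

\begin{rmk}
In Theorem \ref{T3} the range of $\gamma$ does not depend on the data, and the domain contains the origin. For symmetric flows, \eqref{bc} is the boundary condition of \cite{LLZ}, where $1\le\gamma<3$ is treated. The value $7+4\sqrt2$ is the largest for which the quadratic form \eqref{Hform} below is nonnegative. We do not claim that it is optimal. We also do not settle the case of a fixed $\gamma>3$ with arbitrary data without symmetry.
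\end{rmk}

The proofs have three steps, and the main new estimates are in the first one, the upper bound for the density. On the torus we estimate $\int\varrho\,\Phi(z)\,dx$, where $z$ is the specific energy formed with $v$. Powers of this quantity were used in \cite{HZ}, and a slowly growing convex weight of the kinetic energy was used by Mellet and Vasseur \cite{MV}. We exploit the fact that the pressure error carries the factor $z\Phi''/\Phi'$. Choosing this factor by a Riccati equation lets the dissipation absorb the error. The Osgood condition then forces $\Phi$ to reach polynomial growth of high order.

In the ball we use the method of invariant regions \cite{CCS}. Regions depending on $r$ have been used for viscous approximations of the spherically symmetric Euler equations, for instance in \cite{HLY}. A maximum principle bounding $v$ in terms of an upper bound for $\varrho$ appears in \cite{GHL}. Our new ingredient is a differential inequality for
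$$
\log\varrho+\frac{2|x|}{\gamma-1}\sqrt{P'(\varrho)}-x\cdot v .
$$

The second step excludes vacuum. We use the $\sqrt p$ growth of the velocity moments found in \cite{HMZ}, and replace the Nash--Moser iteration of that paper by one application of Duhamel's formula to $\varrho^{1/p}$. A different comparison argument is given in \cite{HZ}. The third step bounds the derivatives by means of the heat system \eqref{heat}, as in \cite{HZ}.

Sections 2 and 3 contain the upper bounds on the torus and in the ball. The lower bounds are proved in Section 4 and the derivative estimates in Section 5. Section 6 concludes the proofs.

\section{Upper bound for the density (periodic case)}

Assume \eqref{H}, so that $U_0=(\varrho_0,m_0)\in H^s$. The map $\mathcal F$ is Lipschitz in $H^s$ on bounded sets where $\varrho$ has a positive lower bound, and $\norm{e^{t\Delta}\divg h}_{H^s}\le Ct^{-1/2}\norm h_{H^s}$. The contraction principle therefore gives a unique local solution of \eqref{heat}, whose lifespan is bounded below in terms of $\norm{U_0}_{H^s}$ and $\min\varrho_0$. Let $U\in C([0,T^*);H^s)$ be the maximal solution with $\varrho>0$. By parabolic regularity it is smooth for $t>0$.

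\emph{In all estimates on the torus we suppose that $T^*<\infty$.} Unless stated otherwise, $C$ may depend on $N$, $P$, the data and $T^*$, but not on $t<T^*$.

We first separate a monotone part of the pressure. Fix a smooth function $Q$ on $(0,\infty)$ with
\begin{equation}\label{Q}
0<Q\le\varrho Q'\le\Gamma Q,\qquad Q=P\ \text{ on }[2\varrho_*,\infty),\qquad Q=O(\varrho^2)\ \text{ as }\varrho\to0 .
\end{equation}
To obtain one, let $\varrho Q'/Q$ pass from $2$ to $\varrho P'/P$ on $[\varrho_*,2\varrho_*]$ by a smooth convex combination. In the setting of Theorem \ref{T2} we take $Q=P$ and $\varrho_*=1$. In either case, $R=P-Q$ satisfies $|R|\le C\varrho$. Set
$$
\Pi=\frac Q\varrho,\qquad\fe(\varrho)=\int_0^\varrho\frac{Q(y)}{y^2}\,dy,\qquad z=\frac{|v|^2}2+\fe(\varrho),\qquad\cD=\varrho|\nabla v|^2+\frac{Q'}\varrho|\nabla\varrho|^2 .
$$
By \eqref{Q} we have $0\le\Pi'\le\Gamma\fe'$ and $\Pi(0+)=0$. Thus $\Pi$ is nondecreasing and $\Pi\le\Gamma\fe$. Since $|\nabla z|\le|v||\nabla v|+\Pi|\nabla\varrho|/\varrho$, it follows that
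\begin{equation}\label{pt}
\Pi\le\Gamma z,\qquad|\nabla\sqrt Q|^2\le\frac\Gamma4\cD,\qquad Q\frac{|\nabla z|^2}{z^2}\le4\Gamma^2\cD .
\end{equation}

Let $d=N$ if $N\ge3$, and $d=2+2/\Gamma$ if $N=2$. The Sobolev and Poincar\'e inequalities give
\begin{equation}\label{sob}
\norm F_{L^{\frac{2d}{d-2}}}^2\le C(N,d)\Big(\int|\nabla F|^2dx+\int_SF^2dx\Big)\qquad\text{whenever }|S|\ge\tfrac14 .
\end{equation}

The basic weighted energy inequality is the following.

\begin{lema}\label{Lw}
Let $\psi$ be positive, continuous, nondecreasing and piecewise $C^1$ on $[0,\infty)$. Let $\Phi'=\psi$ and $\varepsilon(y)=y\psi'(y)/\psi(y)$. Then, for $0<t<T^*$,
\begin{equation}\label{wi}
\frac d{dt}\int\varrho\,\Phi(z)\,dx+\int\psi(z)\cD\,dx\le\frac12\int\varepsilon(z)\psi(z)\frac{P^2}\varrho\,dx+\int\psi(z)R\divg v\,dx .
\end{equation}
\end{lema}

\begin{proof}
The first and second derivatives of $\fe$ with respect to $\log\varrho$ are $\Pi$ and $Q'-\Pi$. Hence \eqref{Lform} gives
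$$
\varrho\cL\fe=-Q\divg v-\frac{Q'}\varrho|\nabla\varrho|^2,\qquad\varrho\cL\frac{|v|^2}2=-v\cdot\nabla P-\varrho|\nabla v|^2 .
$$
Adding the two identities, we find
$$
\varrho(z_t+u\cdot\nabla z)-\divg(\varrho\nabla z)=\varrho\cL z=-\cD-\divg(Pv)+R\divg v .
$$
We multiply by $\psi(z)$, integrate, and use $\varrho_t+\divg(\varrho u)=0$:
$$
\frac d{dt}\int\varrho\Phi\,dx+\int\psi\cD\,dx+\int\varrho\psi'|\nabla z|^2dx=\int\psi'Pv\cdot\nabla z\,dx+\int\psi R\divg v\,dx .
$$
Since $|v|^2\le2z$, we have $Pv\cdot\nabla z\le\varrho|\nabla z|^2+zP^2/(2\varrho)$, and \eqref{wi} follows.
\end{proof}

Put $y_0=1+\norm{z(0)}_{L^\infty}$. We call a piecewise continuous function $\varepsilon:[0,\infty)\to[0,N]$ \emph{admissible} if it vanishes on $[0,y_0]$. To such a function we associate
$$
\psi(y)=\exp\int_0^y\frac{\varepsilon(\tau)}\tau\,d\tau,\qquad\Phi(y)=1+\int_0^y\psi(\tau)\,d\tau,\qquad Y(t)=\int\varrho\,\Phi(z)\,dx .
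$$
We have $(y\psi)'=(1+\varepsilon)\psi$, and $\psi=1$ on $[0,y_0]$. Therefore
\begin{equation}\label{adm}
\max\{1,y\}\,\psi(y)\le(N+1)\Phi(y),\qquad Y(0)=\int\varrho_0(1+z(0))\,dx .
\end{equation}
In particular, $Y(0)$ does not depend on $\varepsilon$. The same is true of the constants in the next lemma.

\begin{lema}\label{Labs}
There is $\eta=\eta(N,\Gamma)>0$, and for each $K\ge2\varrho_*$ there is $C_K=C(N,P,K,\bar\varrho)$, with the following property. For every admissible $\varepsilon$, the inequality $Y'\le C_KY$ holds at each time at which
\begin{equation}\label{small}
\norm{\varepsilon(z)\Pi(\varrho)\mathbf 1_{\{\varrho>K\}}}_{L^{d/2}}\le\eta .
\end{equation}
\end{lema}

\begin{proof}
Let $F=\sqrt{Q\psi(z)}$. From \eqref{pt} and $\varepsilon\le N$ we get $|\nabla F|^2\le C(N,\Gamma)\psi\cD$. On $\{\varrho>K\}$ we have $\psi P^2/\varrho=\Pi F^2$. The set $S=\{\varrho\le2\bar\varrho\}$ has measure at least $1/2$. Hence H\"older's inequality, \eqref{small} and \eqref{sob} yield
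$$
\frac12\int_{\{\varrho>K\}}\varepsilon\psi\frac{P^2}\varrho\,dx\le\frac\eta2\norm F_{L^{\frac{2d}{d-2}}}^2\le C(N,\Gamma)\,\eta\Big(\int\psi\cD\,dx+\Pi(2\bar\varrho)\int\varrho\psi\,dx\Big).
$$
Choose $\eta$ so that $C(N,\Gamma)\eta=1/2$. On $\{\varrho\le K\}$ we have $P^2/\varrho\le C(P,K)\varrho$. Moreover,
$$
\int\psi R\divg v\,dx\le\frac12\int\psi\cD\,dx+C(N,P)\int\varrho\psi\,dx .
$$
Inserting these bounds in \eqref{wi} and using \eqref{adm} proves the lemma.
\end{proof}

We now construct a weight for which \eqref{small} follows from a bound on $Y$ itself.

\begin{prop}\label{Posg}
Under the assumptions of Theorem \ref{T1},
\begin{equation}\label{mom}
\sup_{0\le t<T^*}\int\varrho|v|^{2N}dx\le C .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} We first express the growth condition in terms of $z$. For $\varrho\ge\varrho_*$ we have
\begin{equation}\label{Pd}
P(\varrho)^{1-2/d}\le\varrho\,\omega(\varrho).
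\end{equation}
If $N\ge3$, this is \eqref{P2}. If $N=2$, then $1-2/d=1/(\Gamma+1)$ and $P\le C\varrho^\Gamma$ by \eqref{P1}, so \eqref{Pd} holds with a constant $\omega\ge1$.

Fix $K=2\varrho_*$ and define
$$
\Lambda(y)=\sup_{\varrho\ge K}\ \varrho^{-2/d}\min\{\Pi(\varrho),\Gamma y\}^{1-2/d},\qquad y>0 .
$$
This function is positive, finite and nondecreasing, and $\Lambda(y)/y$ is nonincreasing. In particular, $\Lambda$ is continuous.

Let $y\ge1$. If $\varrho\ge(\Gamma y)^{d/2}$, the expression under the supremum is at most $1$. For the remaining $\varrho$ it is at most $P^{1-2/d}/\varrho\le\omega((\Gamma y)^{d/2})$. Thus $\Lambda(y)\le\omega((\Gamma y)^{d/2})$, and a change of variables gives
\begin{equation}\label{osg}
\int_{y_0}^\infty\frac{dy}{y\Lambda(y)}=\infty .
\end{equation}
Since $\Pi\le\Gamma z$, we also have $\Pi^{1-2/d}\le\varrho^{2/d}\Lambda(z)$ on $\{\varrho>K\}$. Consequently,
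\begin{equation}\label{PiL}
\Pi\le\Lambda(z)(\Gamma\varrho z)^{2/d}\qquad\text{on }\{\varrho>K\}.
\end{equation}

\textbf{Step 2.} Next we choose the weight. Set
$$
Y_*=2Y(0)e^{C_KT^*},\qquad\delta=\eta\big(\Gamma(N+1)Y_*\big)^{-2/d},\qquad
\theta(y)=\Big(1-\frac{2\delta}d\int_{y_0}^y\frac{d\tau}{\tau\Lambda(\tau)}\Big)^{-1}.
$$
The function $\theta$ solves $y\theta'=\frac{2\delta}d\theta^2/\Lambda$ with $\theta(y_0)=1$. By \eqref{osg}, it tends to $+\infty$ at a finite value of $y$. Before that value there is a smallest $y_1\ge y_0$ with $\delta\theta(y_1)/\Lambda(y_1)\ge N$. Define
$$
\varepsilon(y)=\begin{cases}0,&y\le y_0,\\ \delta\theta(y)/\Lambda(y),&y_0<y\le y_1,\\ N,&y>y_1.\end{cases}
$$
This function is admissible, and $\psi^{2/d}=\theta$ on $[y_0,y_1]$. For $y>y_1$, since $2N\ge d$,
$$
\psi(y)^{2/d}=\theta(y_1)\Big(\frac y{y_1}\Big)^{2N/d}\ge\theta(y_1)\frac y{y_1}\ge\theta(y_1)\frac{\Lambda(y)}{\Lambda(y_1)}\ge\frac N\delta\Lambda(y).
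$$
We have thus shown that
\begin{equation}\label{eL}
\varepsilon(y)\Lambda(y)\le\delta\,\psi(y)^{2/d}\qquad\text{for all }y>0 .
\end{equation}

\textbf{Step 3.} By \eqref{PiL}, \eqref{eL} and \eqref{adm},
$$
\norm{\varepsilon(z)\Pi\mathbf 1_{\{\varrho>K\}}}_{L^{d/2}}\le\delta\Big(\Gamma\int\varrho z\psi(z)\,dx\Big)^{2/d}\le\eta\Big(\frac{Y(t)}{Y_*}\Big)^{2/d}.
$$
As long as $Y\le Y_*$, Lemma \ref{Labs} applies and gives $Y(t)\le Y(0)e^{C_Kt}\le Y_*/2$. By continuity, $Y\le Y_*/2$ on all of $[0,T^*)$. For $y\ge y_1$ the function $\psi$ is a positive multiple of $y^N$, so \eqref{mom} follows from \eqref{adm}.
\end{proof}

Condition \eqref{J} does not involve $T^*$. For supercritical powers we therefore need an estimate without exponential growth in time.

\begin{prop}\label{Psup}
If $\eta_*(\Gamma)$ is small enough, then \eqref{mom} holds under the assumptions of Theorem \ref{T2}.
\end{prop}

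\begin{proof}
Here $N=d=3$, $R=0$ and $\Pi=\varrho^{\gamma-1}$. In this proof the constants $C$ and $C_1$ depend only on $\Gamma$. Let $E_0=\int\varrho_0z(0)\,dx$. Lemma \ref{Lw} with $\psi\equiv1$ gives
\begin{equation}\label{en}
\int\varrho z\,dx+\int_0^t\!\!\int\cD\,dx\,d\tau\le E_0 .
\end{equation}

\textbf{Step 1.} Put $k=16E_0/\bar\varrho$. For $0<b\le1$ let
$$
\psi_b(y)=\max\{y,k\}^b,\qquad\Phi_b(y)=\int_0^y\psi_b(\tau)\,d\tau,\qquad Y_b=\int\varrho\,\Phi_b(z)\,dx .
$$
Then $\frac12y\psi_b\le\Phi_b\le y\psi_b$. Fix a smooth function $0\le\chi\le1$ which vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$. Set $F=\chi(z/k)\sqrt{P\psi_b(z)}$. By \eqref{pt} and \eqref{wi},
\begin{equation}\label{Yb}
|\nabla F|^2\le C\psi_b\cD,\qquad Y_b'+\int\psi_b\cD\,dx\le\frac b2\norm\Pi_{L^{3/2}}\norm F_{L^6}^2 .
\end{equation}
We claim that
\begin{equation}\label{F6}
\norm F_{L^6}^2\le C_1\Big(\int\psi_b\cD\,dx+\frac{Y_b}{E_0}\int\cD\,dx\Big).
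\end{equation}

Suppose first that $|\{\varrho\le\bar\varrho/2\}|\le1/4$. By \eqref{en}, the set $\{\varrho>\bar\varrho/2,\ z>k/2\}$ has measure at most $4E_0/(k\bar\varrho)=1/4$. Hence $F$ vanishes on a set of measure at least $1/2$, and \eqref{F6} follows from \eqref{sob}.

In the opposite case, $h=(\sqrt\varrho-\sqrt{\bar\varrho/2})_+$ vanishes on a set of measure at least $1/4$, while $\norm h_{L^2}\ge(1-2^{-1/2})\sqrt{\bar\varrho}$. Applying \eqref{sob} to $h$, we obtain
$$
\bar\varrho^{\,\gamma}\le C\bar\varrho^{\,\gamma-1}\int|\nabla h|^2dx\le C\int\cD\,dx .
$$
For $S=\{\varrho\le2\bar\varrho\}$ it follows that
$$
\int_SF^2dx\le(2\bar\varrho)^{\gamma-1}\frac2k\int\varrho z\psi_b\,dx\le C\bar\varrho^{\,\gamma}\frac{Y_b}{E_0}\le C\frac{Y_b}{E_0}\int\cD\,dx .
$$
Now \eqref{sob} gives \eqref{F6} in this case too.

Combining \eqref{en}--\eqref{F6} with Gr\"onwall's inequality, we conclude that
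\begin{equation}\label{impl}
C_1b\sup_{0\le t\le T}\norm\Pi_{L^{3/2}}\le2\quad\Longrightarrow\quad\sup_{0\le t\le T}Y_b\le e\,Y_b(0).
\end{equation}

\textbf{Step 2.} Let $a=\frac{\gamma-3}{2(\gamma-1)}\in(0,\frac12)$. Then $\Pi^{3/2}=\varrho\,\Pi^{1+a}$, so $\norm\Pi_{L^{3/2}}\le CY_a^{2/3}$. Jensen's inequality gives $E_0^{1+a}\bar\varrho^{\,-a}\le\int\varrho_0z(0)^{1+a}dx$. Hence
$$
Y_a(0)\le\int\varrho_0z(0)^{1+a}dx+k^aE_0\le CJ_0 .
$$
As long as $Y_a\le3Y_a(0)$, we deduce from \eqref{J} that
\begin{equation}\label{crit}
C_1a\norm\Pi_{L^{3/2}}\le C(\gamma-3)J_0^{2/3}\le C\eta_*^{2/3}\le1,
\end{equation}
provided that $\eta_*$ is small. Since $e<3$, \eqref{impl} with $b=a$ and a continuity argument show that \eqref{crit} holds on all of $[0,T^*)$.

We may therefore use \eqref{impl} with $b=2a$ as well. This gives
$$
\sup_{0\le t<T^*}\int_{\{\varrho>K\}}\Pi^{3/2}dx\le C\,\Pi(K)^{-a}\,Y_{2a}(0).
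$$
For large $K$, condition \eqref{small} thus holds on $[0,T^*)$ with $\varepsilon=3\cdot\mathbf 1_{(y_0,\infty)}$. Lemma \ref{Labs} and \eqref{adm} then yield \eqref{mom}.
\end{proof}

To pass from \eqref{mom} to a pointwise bound, we use the heat kernel estimates
\begin{equation}\label{hk}
\begin{aligned}
\norm{e^{t\Delta}h}_{L^\infty}&\le C(N)\,t^{-1/4}\norm h_{L^{2N}}&&(0<t\le1),\\
\norm{e^{t\Delta}\divg h}_{L^\infty}&\le C(N)\,t^{-3/4}\norm h_{L^{2N}}&&(t>0).
\end{aligned}
\end{equation}

\begin{prop}\label{Pup}
Under the assumptions of Theorem \ref{T1} or Theorem \ref{T2}, we have $\varrho\le C$ on $\T^N\times[0,T^*)$.
\end{prop}

\begin{proof}
For $T<T^*$ let $\varrho_T$ be the maximum of $\varrho$ on $\T^N\times[0,T]$. By \eqref{mom}, $\norm m_{L^{2N}}\le C\varrho_T^{1-1/(2N)}$ on $[0,T]$. Duhamel's formula for $\eqref{heat}_1$ and \eqref{hk} give
$$\varrho_T\le\norm{\varrho_0}_{L^\infty}+C\varrho_T^{1-1/(2N)}.$$
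This bounds $\varrho_T$ independently of $T$.
\end{proof}

\section{Upper bound for the density (spherically symmetric case)}

In this section the assumptions of Theorem \ref{T3} are in force. For symmetric solutions, \eqref{bc} is equivalent to $\partial_r\varrho=0$ and $m=0$ on $\partial B$. With these boundary conditions the Laplacian generates an analytic semigroup on $L^6(B)$, whose fractional power space of order $1/2$ is
$$X=W^{1,6}(B)\times W_0^{1,6}(B)^3 .$$
We have $U_0\in X$. The map $U\mapsto\divg\mathcal F(U)$ is Lipschitz from $X$ to $L^6(B)$ on bounded sets where $\varrho$ has a positive lower bound. The contraction principle (see \cite[Section 3.3]{He}) gives a unique local solution, whose lifespan is bounded below in terms of $\norm{U_0}_X$ and $\min\varrho_0$. Let $U\in C([0,T^*);X)$ be the maximal solution with $\varrho>0$. It is spherically symmetric by uniqueness, and smooth on $\overline B\times(0,T^*)$ by parabolic regularity. Here $T^*$ may be finite or infinite, and no constant in this section depends on it.

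The energy controls the density at the boundary.

\begin{lema}\label{Lbd}
We have $\varrho\le C$ on $\partial B\times[0,T^*)$.
\end{lema}

\begin{proof}
By \eqref{bc} and the mass equation,
$$
\int_Bu\cdot\divg\mathbb K\,dx=2\int_B\varrho_t\frac{\Delta\sqrt\varrho}{\sqrt\varrho}\,dx=-2\frac d{dt}\int_B|\nabla\sqrt\varrho|^2dx .
$$
Testing $\eqref{NSK}_2$ with $u$ therefore shows that
$$\int_B\Big(\frac12\varrho|u|^2+\frac{\varrho^\gamma}{\gamma-1}+2|\nabla\sqrt\varrho|^2\Big)dx$$
is nonincreasing. The mass is conserved, so $\sqrt\varrho$ is bounded in $H^1(B)$. Since $\varrho$ is constant on $\partial B$ at each time, the trace inequality proves the lemma.
\end{proof}

Write $v=-w(r,t)\,x/r$, so that $w>0$ means inward motion. Set
$$
\ell=\frac2{\gamma-1}\in[3-2\sqrt2,\,1],\qquad n=1+\frac1\ell,\qquad c=\sqrt\gamma\,\varrho^{1/\ell},\qquad\sigma=\ell c,\qquad g=\frac{\varrho_r}\varrho .
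$$
Thus $c^2=P'(\varrho)$ and $\sigma_r=cg$. We work with the two Riemann invariants and one further function:
$$
W=\sigma+w,\qquad Z=\sigma-w,\qquad G=rW+\log\varrho .
$$
We also need the quadratic form
\begin{equation}\label{Hform}
H(\xi,\zeta)=\xi^2-(1+\ell)\xi\zeta+2\ell\zeta^2 .
\end{equation}

\begin{lema}\label{Lid}
For $0<r<1$ and $0<t<T^*$,
\begin{align}
\cL W&=cW_r+\frac{2w}{r^2}(rc-1)-ncg^2,\label{LW}\\
\cL Z&=-cZ_r+\frac{2w}{r^2}(rc+1)-ncg^2,\label{LZ}\\
\cL G&=\Big(c-\frac1r\Big)G_r-H(W,c)-\frac Wr-\Big(2W+2c-\frac1r\Big)g-(nrc+1)g^2.\label{LG}
\end{align}
\end{lema}

\begin{proof}
On radial scalar functions, $\cL=\partial_t-(w+2g+2/r)\partial_r-\partial_r^2$. Equations \eqref{Lform} become
$$
\cL\log\varrho=w_r+\frac{2w}r-g^2,\qquad\cL w=c\sigma_r-\frac{2w}{r^2}.
$$
The first and second derivatives of $\sigma$ with respect to $\log\varrho$ are $c$ and $c/\ell$. Hence, on all of $B$,
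\begin{equation}\label{Ls}
\cL\sigma=-c\divg v-nc|\nabla\log\varrho|^2 .
\end{equation}
For $r>0$ the right-hand side equals $cw_r+2cw/r-ncg^2$. Adding and subtracting $\cL w$ gives \eqref{LW} and \eqref{LZ}.

Next, $\cL(rW)=r\cL W-(w+2g+2/r)W-2W_r$. We add $\cL\log\varrho$ and use $w_r=W_r-cg$ to get
$$
\cL G=(rc-1)W_r+2cw-wW-\frac{2W}r-(2W+c)g-(nrc+1)g^2 .
$$
Substituting $rW_r=G_r-W-g$ yields \eqref{LG}, because $w=W-\ell c$ implies $wW+cW-2cw=H(W,c)$.
\end{proof}

The restriction on $\gamma$ enters only through the following algebraic fact.

\begin{lema}\label{Lalg}
If $3-2\sqrt2\le\ell\le1$, $\xi\ge\ell$ and $\zeta\ge0$, then
\begin{equation}\label{alg}
(n\zeta+1)\big(H(\xi,\zeta)+\xi\big)\ge\Big(\xi+\zeta-\frac12\Big)^2 .
\end{equation}
Consequently, $\cL G\le0$ at every interior point where $G_r=0$ and $rW\ge\ell$.
\end{lema}

\begin{proof}
Let $k=n-3-\ell$. The difference of the two sides of \eqref{alg} equals
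$$
\zeta I+2\xi-\frac14,\qquad I=nH(\xi,\zeta)+k\xi+(2\ell-1)\zeta+1 .
$$
Since $2\xi\ge6-4\sqrt2>1/4$, it suffices to show that $I\ge0$. Put $\tau=\xi-\frac{1+\ell}2\zeta$. Then
$$
I=1+(n\tau^2+k\tau)+(nh\zeta^2+j\zeta),\qquad h=2\ell-\frac{(1+\ell)^2}4,\qquad j=\frac12\Big(\frac1\ell-3+\ell-\ell^2\Big).
$$
In the given range of $\ell$ we have $h=-\frac14(\ell^2-6\ell+1)\ge0$ and $2\le n\le7$.

The first bracket is at least $-k^2/(4n)$. If $k\le0$, then $k\ge-2$ and $k^2/(4n)\le1/2$. If $k>0$, then $3<n\le7$ and $k^2/(4n)\le(n-3)^2/(4n)\le4/7$. So the first bracket is at least $-4/7$.

If $\ell\le1/3$, then $j\ge0$ and the second bracket is nonnegative. If $1/3\le\ell\le1$, then $j\ge-1$ and
$$
nh=(1+\ell)\Big(2-\frac{(1+\ell)^2}{4\ell}\Big)\ge\frac43\cdot\frac23=\frac89 .
$$
In that case the second bracket is at least $\frac89\zeta^2-\zeta\ge-\frac9{32}$. Altogether $I\ge1-\frac47-\frac9{32}>0$, which proves \eqref{alg}.

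For the last assertion take $\xi=rW$ and $\zeta=rc$. Where $G_r=0$, identity \eqref{LG} gives
\begin{align*}
r^2\cL G&=-H(\xi,\zeta)-\xi-(2\xi+2\zeta-1)\,rg-(n\zeta+1)(rg)^2\\
&\le-H(\xi,\zeta)-\xi+\frac{(\xi+\zeta-1/2)^2}{n\zeta+1}\le0 .\qedhere
\end{align*}
\end{proof}

The inequality for $G$ requires $rW\ge\ell$, while the source term in \eqref{LW} is favorable for inflow only if $rc\le1$. In the next proof, the bound on each of $W$ and $G$ helps to supply the condition needed for the other.

\begin{prop}\label{Prad}
There is a constant $M$, depending only on $\gamma$ and the data, such that
\begin{equation}\label{inv}
\sigma+|v|\le M\qquad\text{on }\overline B\times[0,T^*).
\end{equation}
\end{prop}

\begin{proof}
For $\delta>0$ put $M_\delta(t)=Me^{\delta t}$ and
$$
A_1=\sigma+|v|-M_\delta,\qquad A_2=rW+\ell\log\frac\sigma{M_\delta}-\ell .
$$
Both functions are continuous on $\overline B\times[0,T^*)$, and $A_2$ differs from $G-\ell\delta t$ by a constant. The functions $\sigma$ and $v$ are bounded at $t=0$. They are also bounded on $\partial B\times[0,T^*)$, by Lemma \ref{Lbd} and because $v=0$ there. We can therefore fix $M$, independently of $\delta$, so that $A_1<0$ and $A_2<0$ on these two sets.

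We claim that $A_1$ and $A_2$ stay negative. Otherwise there are a first time $t_1>0$ and a radius $r_1\in[0,1)$ at which one of them vanishes, while both are nonpositive on $\overline B\times[0,t_1]$. All quantities below are evaluated at $(r_1,t_1)$.

\textbf{Case 1: $A_2=0$.} From $A_1\le0$ we get $\sigma\le M_\delta$, and so $rW\ge\ell$. In particular $r_1>0$. At this maximum of $A_2$ we have $G_r=0$, $G_{rr}\le0$ and $G_t\ge\ell\delta$. Thus $\cL G>0$, contrary to Lemma \ref{Lalg}.

\textbf{Case 2: $A_1=0$, $r_1>0$ and $w\ge0$.} The function $W-M_\delta\le A_1$ attains its maximum value $0$ at this point. Hence $W_r=0$ and $\cL W\ge\delta M_\delta>0$. On the other hand, let $y=rM_\delta/\ell$. Since $W=M_\delta$, the inequality $A_2\le0$ reads $\sigma\le M_\delta e^{1-y}$. Therefore
$$rc=\frac{r\sigma}\ell\le ye^{1-y}\le1 .$$
Now \eqref{LW} gives $\cL W\le0$, a contradiction.

\textbf{Case 3: $A_1=0$, $r_1>0$ and $w<0$.} This time $Z-M_\delta\le A_1$ attains its maximum value $0$. Hence $Z_r=0$ and $\cL Z>0$, which contradicts \eqref{LZ}.

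\textbf{Case 4: $A_1=0$ and $r_1=0$.} By symmetry $v(0,t_1)=0$. So $\sigma-M_\delta\le A_1$ attains its maximum value $0$ at the origin, where $\nabla\sigma=0$ and $\cL\sigma>0$. Moreover,
$$|v(x,t_1)|\le\sigma(0,t_1)-\sigma(x,t_1)=O(|x|^2),$$
so that $\divg v(0,t_1)=0$. Then \eqref{Ls} gives $\cL\sigma=0$, again a contradiction.

This proves the claim. Letting $\delta\to0$ in $A_1<0$ yields \eqref{inv}.
\end{proof}

\section{Positive lower bound for the density}

Let $p>1$, and let $f$ be a positive constant multiple of $\varrho^{1/p}$. Equation $\eqref{heat}_1$ gives
$$
f_t-\Delta f=(p-1)\frac{|\nabla f|^2}f-\frac{p-1}p\,v\cdot\nabla f-\frac1p\divg(fv).
$$
Completing the square in $\nabla f$, we obtain
\begin{equation}\label{f}
f_t-\Delta f\ge-\frac1{4p}f|v|^2-\frac1p\divg(fv).
\end{equation}
On the torus, the factor $1/p$ in \eqref{f} exactly compensates the growth of the velocity moments. That growth is described by \cite[Lemma 3.1]{HMZ}, whose short proof we include for our class of pressures.

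\begin{lema}\label{Lp}
Under the assumptions of Theorem \ref{T1} or Theorem \ref{T2}, there is a constant $C_2$, independent of $p$, such that
$$
\sup_{0\le t<T^*}\Big(\int\varrho|v|^pdx\Big)^{1/p}\le C_2\sqrt p\qquad\text{for all }p\ge4 .
$$
\end{lema}

\begin{proof}
Proposition \ref{Pup} and \eqref{P1} give $|P|\le C\varrho$. Testing the second equation of \eqref{Lform} with $\varrho|v|^{p-2}v$, we find
\begin{multline*}
\frac1p\frac d{dt}\int\varrho|v|^pdx+\int\varrho|v|^{p-2}\big(|\nabla v|^2+(p-2)|\nabla|v||^2\big)dx\\
=\int P\big(|v|^{p-2}\divg v+(p-2)|v|^{p-3}v\cdot\nabla|v|\big)dx .
\end{multline*}
By the inequalities of Young and H\"older,
$$
\frac1p\frac d{dt}\int\varrho|v|^pdx\le Cp\int\varrho|v|^{p-2}dx\le Cp\,\bar\varrho^{\,2/p}\Big(\int\varrho|v|^pdx\Big)^{1-2/p}.
$$
Hence $(\int\varrho|v|^pdx)^{2/p}\le\bar\varrho^{\,2/p}(\norm{v_0}_{L^\infty}^2+CpT^*)$, with $C$ independent of $p$.
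\end{proof}

\begin{prop}\label{Plow}
Under the assumptions of Theorem \ref{T1} or Theorem \ref{T2}, the infimum of $\varrho$ over $\T^N\times[0,T^*)$ is positive.
\end{prop}

\begin{proof}
Let $p\ge2N$ and $f=\varrho^{1/p}$. Since $|\T^N|=1$, Lemma \ref{Lp} gives
$$
\norm{fv}_{L^{2N}}\le\norm{fv}_{L^p}\le C_2\sqrt p,\qquad\norm{f|v|^2}_{L^{2N}}\le\Big(\int\varrho|v|^{2p}dx\Big)^{1/p}\le2C_2^2p .
$$
Take $t_0\in(0,T^*)$ with $\tau=T^*-t_0\le1$. By \eqref{f}, \eqref{hk} and the positivity of the heat kernel,
$$
f(x,t)\ge\big(\min\varrho(\cdot,t_0)\big)^{1/p}-C(N)\big(C_2^2\tau^{3/4}+C_2\tau^{1/4}\big),\qquad t_0\le t<T^* .
$$
The last term does not depend on $p$. We first choose $t_0$ so close to $T^*$ that this term is at most $1/4$ in absolute value. We then choose $p$ so large that the first term is at least $3/4$. It follows that $\varrho\ge2^{-p}$ for $t_0\le t<T^*$. On the compact set $\T^N\times[0,t_0]$ the density is continuous and positive.
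\end{proof}

In the ball the effective velocity is bounded, and \eqref{f} gives an estimate that is uniform in time.

\begin{prop}\label{Plow2}
Under the assumptions of Theorem \ref{T3}, we have $\varrho\ge C^{-1}$ on $\overline B\times[0,T^*)$, where $C$ depends only on $\gamma$ and the data.
\end{prop}

\begin{proof}
Let $e^{t\Delta}$ be the Neumann heat semigroup of $B$. Its kernel is positive, and at time $1$ it is bounded below by a constant $k_0>0$. For $0<t\le1$ it satisfies $\norm{\nabla e^{t\Delta}\varphi}_{L^{6/5}(B)}\le Ct^{-3/4}\norm\varphi_{L^1(B)}$; see \cite[Lemma 1.3]{Wi}. By duality,
$$\norm{e^{t\Delta}\divg h}_{L^\infty(B)}\le Ct^{-3/4}\norm h_{L^6(B)}\qquad\text{if }h=0\text{ on }\partial B .$$

By Proposition \ref{Prad}, $|v|\le M$ and $\varrho\le\hat\varrho$ for a constant $\hat\varrho$. Put $f=(\varrho/\hat\varrho)^{1/p}$, so that $\varrho/\hat\varrho\le f\le1$. On $\partial B$ we have $\partial_rf=0$ and $fv=0$. With $t_0=\max\{t-1,0\}$, inequality \eqref{f} and conservation of mass yield
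\begin{align*}
f(t)&\ge e^{(t-t_0)\Delta}f(t_0)-\frac{C(M^2+M)}p\\
&\ge\frac1{\hat\varrho}\min\Big\{\min\varrho_0,\ k_0\int_B\varrho_0\,dx\Big\}-\frac{C(M^2+M)}p .
\end{align*}
For a sufficiently large fixed $p$, the right-hand side is a positive constant.
\end{proof}

\section{High-order estimates}

Once $U$ stays in a compact subset of $\{\varrho>0\}$, the derivative estimates for \eqref{heat} are linear.

\begin{prop}\label{Phigh}
Under the assumptions of Theorem \ref{T1} or Theorem \ref{T2}, if $T^*<\infty$, then
$$
\sup_{0\le t<T^*}\norm U_{H^s}^2+\int_0^{T^*}\norm{\nabla U}_{H^s}^2dt<\infty .
$$
\end{prop}

\begin{proof}
By Proposition \ref{Pup} and Lemma \ref{Lp} with $p=4N$, the tensor $\varrho v\otimes v+P\mathbb I$ is bounded in $L^{2N}$ on $[0,T^*)$. Duhamel's formula for $\eqref{heat}_2$ and \eqref{hk} then bound $m$ in $L^\infty$. Together with Propositions \ref{Pup} and \ref{Plow}, this shows that $U$ takes values in a fixed compact subset of $(0,\infty)\times\mathbb R^N$. Moser's composition estimate now gives $\norm{\mathcal F(U)}_{H^s}\le C(1+\norm U_{H^s})$. The $H^s$ energy estimate for \eqref{heat} reads
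$$
\frac d{dt}\norm U_{H^s}^2+\norm{\nabla U}_{H^s}^2\le\norm{\mathcal F(U)}_{H^s}^2\le C\big(1+\norm U_{H^s}^2\big),
$$
and Gr\"onwall's inequality finishes the proof.
\end{proof}

\begin{prop}\label{Phigh2}
Under the assumptions of Theorem \ref{T3}, if $T^*<\infty$, then $\sup_{0\le t<T^*}\norm U_X<\infty$.
\end{prop}

\begin{proof}
By Propositions \ref{Prad} and \ref{Plow2}, $|\divg\mathcal F(U)|\le C|\nabla U|$. The smoothing estimate from $L^6(B)$ to $X$ gives
$$
\norm{U(t)}_X\le C\norm{U_0}_X+C\int_0^t(t-\tau)^{-1/2}\norm{U(\tau)}_X\,d\tau,\qquad t<T^* .
$$
The assertion follows from the singular Gr\"onwall inequality \cite[Lemma 7.1.1]{He}.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Suppose that $T^*<\infty$. By Propositions \ref{Plow} and \ref{Phigh}, both $\norm{U(t)}_{H^s}$ and $1/\min\varrho(\cdot,t)$ stay bounded as $t\uparrow T^*$. The local theory, restarted at a time close to $T^*$, extends the solution past $T^*$. This contradicts maximality, so $T^*=\infty$.

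Let $T<\infty$. The bounds for $\varrho$ in \eqref{class} hold because $\varrho$ is continuous and positive. Since $\mathcal F(U)\in C([0,T];H^s)$, linear heat theory gives $U\in L^2(0,T;H^{s+1})$. Thus $\varrho$ solves a heat equation with source $-\divg m\in L^2(0,T;H^s)$ and initial value in $H^{s+1}$. It follows that
$$\varrho\in C([0,T];H^{s+1})\cap L^2(0,T;H^{s+2}).$$
The equations \eqref{heat} then give the stated regularity of $\varrho_t$, and also $m_t\in C([0,T];H^{s-2})\cap L^2(0,T;H^{s-1})$. The remaining assertions in \eqref{class} follow from the Sobolev product rules and the identities
$$
u=\frac{m-\nabla\varrho}\varrho,\qquad u_t=\frac{m_t-\nabla\varrho_t-\varrho_tu}\varrho .
$$
Conversely, any solution in the class \eqref{class} gives a solution $(\varrho,m)\in C([0,T];H^s)$ of \eqref{heat} with positive density. Uniqueness therefore follows from uniqueness for \eqref{heat}.
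\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $T^*$ were finite, Propositions \ref{Plow2} and \ref{Phigh2} would allow us to continue the solution of Section 3 past $T^*$. Hence $T^*=\infty$. Regularity and uniqueness are part of the local theory in Section 3, and \eqref{unif} follows from Propositions \ref{Prad} and \ref{Plow2}.
\end{proof}

\end{document}
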